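# A short proof of Lipschitz stability for polyhedral interfaces in the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta, de Hoop, Francini and Vessella proved that the Dirichlet-to-Neumann map determines, with Lipschitz stability, the unknown tetrahedral partition of a piecewise constant wave speed. We give a short, self-contained proof of their theorem in full. It combines two inequalities between the $L^1$ and $H^{-2}$ norms of the difference of two potentials. It uses no preliminary logarithmic estimate, deformation of meshes, shape derivative or compactness argument.

## 1. Introduction

### The theorem

Let $\Omega\subset B_R(0)\subset\mathbb R^3$ be a domain whose boundary is Lipschitz with constants $r_0,K_0$. Fix $r>0$ (called $r_1$ in [1]). A *mesh* is a finite family $\mathcal T$ of closed tetrahedra with union $\overline\Omega$ such that

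- any two are disjoint or intersect in a common vertex, edge or facet;
- each has inradius at least $r$.

Let $\mathcal Q$ be a finite set of numbers of modulus at most $Q_0$, any two of which differ by at least $c_0>0$. A potential is *admissible* if, for some mesh $\mathcal T$,
$$
q=\sum_{T\in\mathcal T}q_T\chi_T,\qquad q_T\in\mathcal Q,\qquad q_T\ne q_U\ \text{ whenever } T\neq U \text{ share a facet.}
$$

Let $0<\omega_0\le\omega\le\omega_1$, where $\omega_1^2Q_0\le\lambda_1(B_R)/2$ and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. The Dirichlet problem for $\Delta u+\omega^2qu=0$ in $\Omega$ is then uniquely solvable. The Dirichlet-to-Neumann map $\Lambda_q:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is defined by
$$
\langle\Lambda_q u|_{\partial\Omega},v|_{\partial\Omega}\rangle=\int_\Omega(\nabla u\cdot\nabla v-\omega^2quv)\,dx \tag{1}
$$
for all solutions $u\in H^1(\Omega)$ and all $v\in H^1(\Omega)$. We write $\|\cdot\|_\star$ for the operator norm and $d_{\mathcal H}$ for the Hausdorff distance. Function spaces are complex and pairings are bilinear. (For real potentials, using real spaces changes $\|\cdot\|_\star$ by a factor of at most 2.)

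**Theorem 1** ([1, Theorem 2.1]). *There are $\varepsilon_0,C_0>0$, depending only on $R,r_0,K_0,r,Q_0,c_0,\omega_0,\omega_1$, with the following property. Let $q=\sum_{T\in\mathcal T}q_T\chi_T$ and $p=\sum_{S\in\mathcal S}p_S\chi_S$ be admissible, with $\|\Lambda_q-\Lambda_p\|_\star\le\varepsilon_0$. Then there is a bijection $T\mapsto T'$ from $\mathcal T$ to $\mathcal S$ such that*
$$
q_T=p_{T'}\quad\text{and}\quad d_{\mathcal H}(T,T')\le C_0\|\Lambda_q-\Lambda_p\|_\star\qquad\text{for all }T\in\mathcal T .
$$

The statement in [1] also assumes that $\mathbb R^3\setminus\Omega$ is connected and that the number of tetrahedra is at most $N_0$. We do not use these assumptions.

### Previous work

Uniqueness for general potentials is due to Sylvester and Uhlmann [2], and logarithmic stability to Alessandrini [3]. Lipschitz stability for piecewise constant potentials on a *known* partition was proved in [4, 5, 6]. See [7] for general finite-dimensional spaces of potentials.

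For unknown partitions, the only proof of Theorem 1 that I know is the original one [1]. It has four stages.

1. Prove a logarithmic $L^2$ estimate and use it to match the tetrahedra.
2. Join the two meshes by a path of meshes, and enlarge the domain.
3. Differentiate the Dirichlet-to-Neumann map along the path, and estimate the variation of the derivative.
4. Bound the derivative from below, using complex geometrical optics (CGO) solutions a second time, together with Fourier estimates for surface measures.

Later general results do not remove this work. The Lipschitz theorem of Alberti, Arroyo and Santacesaria [8] assumes that the forward map is $C^1$ and injective on a manifold of parameters, with injective differential. It therefore still requires the analysis of the shape derivative. The theorem of Cârstea [9] needs no injectivity of the differential, but it assumes analyticity and gives only Hölder stability.

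### What is new

The contribution of this paper is the proof. Its new ingredient is Proposition A below: for admissible potentials, the weak norm $\|q-p\|_{H^{-2}}$ controls *linearly* both the distance between the meshes and $\|q-p\|_{L^1}$. This is proved by integrating $q-p$ against copies of two fixed bump functions. The remainder in a single CGO estimate can then be absorbed, and the theorem follows. The same proof also handles unknown values and higher frequencies (Section 5).

Three ideas are borrowed.

- Matching tetrahedra through their inner cores follows [1, Proposition 3.2], where it is done with the $L^2$ norm.
- Proposition B is a version of Alessandrini's argument [3], using the solutions of Faddeev [10] and Sylvester and Uhlmann [2].
- For known partitions, the CGO remainder is absorbed in $L^2$ in [5, 6]. Here the norm has to change, because moving an interface by $d$ changes the potential by about $d^{1/2}$ in $L^2$, but only by about $d$ in $L^1$.

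No result of these papers is assumed. Beyond elementary facts, we use only the Hausdorff–Young inequality, the interior $H^1$ estimate for the Laplacian, and the trace theorem.

## 2. Two inequalities imply the theorem

Let $q,p$ be admissible, with meshes $\mathcal T,\mathcal S$. Extend them by zero to $\mathbb R^3$ and put
$$
f=q-p,\qquad \varepsilon=\|\Lambda_q-\Lambda_p\|_\star,\qquad
\delta=\|f\|_{H^{-2}}=\Big(\frac1{(2\pi)^{3}}\int_{\mathbb R^3}\frac{|\hat f(\xi)|^2}{(1+|\xi|^2)^{2}}\,d\xi\Big)^{1/2},
$$
where $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. All constants are positive and depend only on the data listed in Theorem 1. The value of $C$ may change from line to line.

**Proposition A.** *There are constants $\delta_0$ and $A$ such that:*

*(a) if $\delta\le\delta_0$, there is a bijection $T\mapsto T'$ from $\mathcal T$ to $\mathcal S$ with $q_T=p_{T'}$ and $d_{\mathcal H}(T,T')\le A\delta$;*

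*(b) whatever the size of $\delta$, we have $\|f\|_{L^1}\le A\delta$.*

**Proposition B.** *There are constants $\tau_0$ and $M$ such that, for all $\tau\ge\tau_0$,*
$$
\delta\le Me^{4R\tau}\varepsilon+M\tau^{-1/5}\|f\|_{L^1}.
$$

**Proof of Theorem 1.** Fix $\tau=\max\{\tau_0,(2AM)^5\}$. Propositions B and A(b) give $\delta\le Me^{4R\tau}\varepsilon+\delta/2$. Hence
$$
\delta\le 2Me^{4R\tau}\varepsilon. \tag{2}
$$
Now apply A(a), with $\varepsilon_0=\delta_0/(2Me^{4R\tau})$ and $C_0=2AMe^{4R\tau}$. ∎

## 3. Proof of Proposition A

Write $B(x,s)$ for the closed ball with centre $x$ and radius $s$. Set
$$
\kappa=\frac r{2R}\le\frac12,\qquad \rho=\frac r8,\qquad t=\frac{\kappa\rho}2\le\frac\rho4 .
$$
We use two facts about any tetrahedron $T$ of a mesh.

**(i)** *If $x\in T$ and $0<s\le r$, then $T\cap B(x,s)$ contains a ball of radius $\kappa s$.* To see this, shrink $T$ and its inscribed ball towards $x$ by the factor $s/(2R)$.

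**(ii)** *If a facet $F$ of $T$ meets $\operatorname{int}\overline\Omega$, then $F$ is shared with another tetrahedron of the mesh.* Indeed, some point of the relative interior of $F$ lies in $\operatorname{int}\overline\Omega$. This point is a limit of points of $\overline\Omega\setminus T$, so it lies in another tetrahedron $U$. The common face $T\cap U$ must then be $F$.

The number $\delta$ enters only through the inequality
$$
\Big|\int f\phi\,dx\Big|\le\delta\,\|\phi\|_{H^2},\qquad\phi\in C_c^\infty(\mathbb R^3), \tag{3}
$$
whose right side is unchanged by rigid motions of $\phi$.

### Step 1. Matching the tetrahedra

For a tetrahedron $T$ of either mesh, let
$$
\operatorname{core}T=\{x\in T:\operatorname{dist}(x,\partial T)>t\}.
$$
This is a convex set containing the incentre $o_T$ of $T$.

Suppose that $S\in\mathcal S$ meets the core of $T\in\mathcal T$. By (i), $S\cap T$ contains a ball of radius $\kappa t$. Take for $\phi$ in (3) a translate of a fixed bump function of integral one, supported in that ball. This gives
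$$
|q_T-p_S|\le C\delta. \tag{4}
$$
Choose $\delta_0$ so that $C\delta_0<c_0/2$ for this $C$. If $\delta>\delta_0$, there is only (b) to prove, and it follows from $\|f\|_{L^1}\le2Q_0|B_R|$. So assume from now on that $\delta\le\delta_0$. Then (4) forces $p_S=q_T$.

Choose $T'\in\mathcal S$ containing $o_T$. If $\operatorname{core}T$ met a facet of $T'$, then by (ii) it would also meet a tetrahedron $S$ sharing that facet with $T'$. This would give $p_S=q_T=p_{T'}$, contrary to admissibility. Since the core is connected, we conclude that
$$
\operatorname{core}T\subset\operatorname{int}T',\qquad p_{T'}=q_T. \tag{5}
$$
In particular, $T'$ is the only member of $\mathcal S$ that meets $\operatorname{core}T$.

Since $B(o_T,2t)\subset\operatorname{core}T\subset T'$, we have $o_T\in\operatorname{core}T'$. So the same construction with the two meshes exchanged sends $T'$ back to $T$. By symmetry, the two constructions are mutually inverse bijections.

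### Step 2. A shared facet moves by at most $C\delta$

Let $T,U\in\mathcal T$ share a facet $F$. Choose orthonormal coordinates $x=(x',x_3)$ with origin at the centroid of $F$, such that $T\subset\{x_3\le0\}$ and $U\subset\{x_3\ge0\}$. We claim that
$$
T'\subset\{x_3\le C\delta\}. \tag{6}
$$

Every altitude of $T$ and of $U$ is at least $2r$. So the centroid of $F$ is at distance at least $2r/3>4\rho+t$ from the planes of their other facets. Consequently, inside $B(0,4\rho)$,

- $T$ and $U$ coincide with $\{x_3\le0\}$ and $\{x_3\ge0\}$;
- their cores coincide with $\{x_3<-t\}$ and $\{x_3>t\}$.

If $S\in\mathcal S$ meets $B(0,3\rho)$, then by (i) the set $S\cap B(0,4\rho)$ contains a ball of radius $\kappa\rho=2t$. This ball meets one of the two cores, so $S$ is $T'$ or $U'$. Thus
$$
B(0,3\rho)\subset T'\cup U'.
$$

The convex bodies $T'$ and $U'$ have disjoint interiors, so a plane separates them. For $|x'|\le2\rho$, (5) shows that $(x',-2t)\in\operatorname{int}T'$ and $(x',2t)\in\operatorname{int}U'$. The plane is therefore the graph of an affine function $h$, with
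$$
T'\subset\{x_3\le h(x')\},\qquad U'\subset\{x_3\ge h(x')\},\qquad |h(x')|<2t\ \text{ for }|x'|\le2\rho .
$$
So in $B(0,3\rho)$ each potential equals $q_T$ below a plane and $q_U$ above it. For $q$ the plane is $x_3=0$, and for $p$ it is $x_3=h(x')$.

Fix $\theta\in C_c^\infty(-\rho,\rho)$ equal to $1$ on $[-2t,2t]$. Fix a smooth even function $\psi$ on $\mathbb R^2$, of integral one and supported in $\{|x'|\le\rho\}$. For $y\in\mathbb R^2$ with $|y|\le\rho$, the function $\psi(x'-y)\theta(x_3)$ is supported in $B(0,3\rho)$. Integrating first in $x_3$, we get
$$
\int f(x)\,\psi(x'-y)\,\theta(x_3)\,dx=(q_U-q_T)\int h(x')\,\psi(x'-y)\,dx'=(q_U-q_T)\,h(y).
$$
Since $|q_U-q_T|\ge c_0$, (3) gives $|h(y)|\le C\delta$ for $|y|\le\rho$. As $h$ is affine, the same bound multiplied by $2R/\rho$ holds for $|y|\le2R$. Since $T'\subset B(0,2R)$, this proves (6).

### Step 3. Conclusion

Fix $T\in\mathcal T$ and write $o=o_T$. Let $x\in(\operatorname{int}T')\setminus T$. The segment from $o$ to $x$ lies in $\operatorname{int}T'\subset\operatorname{int}\overline\Omega$, and it leaves $T$ at a point $w$ of some facet $F$. By (ii), $F$ is a shared facet, so Step 2 applies to it.

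Write $x=o+\lambda(w-o)$ with $\lambda>1$. In the coordinates of Step 2 we have $w_3=0$ and $o_3\le-r$. Hence $(\lambda-1)r\le x_3\le C\delta$ by (6). Taking closures, we obtain
$$
T'\subset o+(1+C\delta)(T-o). \tag{7}
$$

By (7), every point of $T'$ is within $C\delta$ of $T$. Exchanging the meshes gives the converse, so $d_{\mathcal H}(T,T')\le C\delta$. This proves (a).

Also by (7), $|T'\setminus T|\le\big((1+C\delta)^3-1\big)|T|\le C\delta|T|$, since $\delta\le\delta_0$. The tetrahedra $T'$ cover $\overline\Omega$, and $f=0$ almost everywhere on $T\cap T'$. Therefore
$$
\|f\|_{L^1}\le2Q_0\sum_{T\in\mathcal T}|T'\setminus T|\le C\delta\,|B_R| .
$$
This proves (b). ∎

## 4. Proof of Proposition B

We need CGO solutions whose remainder is small in $L^\infty$. Results of this kind are classical; see [11, Section 4] for their history. We include a proof.

**Lemma.** *There is a constant $\tau_0\ge1$ with the following property. Let $V$ be measurable with $|V|\le\omega_1^2Q_0\chi_{B_R}$ almost everywhere. Let $\zeta\in\mathbb C^3$ have orthogonal real and imaginary parts, both of length $\tau\ge\tau_0$. Then $\Delta u+Vu=0$ has a solution $u=e^{i\zeta\cdot x}m$ in $\mathbb R^3$ with*
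$$
\|m-1\|_{L^\infty}\le C\tau^{-1/5},\qquad\|u\|_{H^1(B_R)}\le Ce^{2R\tau}.
$$

*Proof.* Since $\zeta\cdot\zeta=0$, the equation for $m$ is $Lm=Vm$, where $L=-\Delta-2i\zeta\cdot\nabla$. Rotate coordinates so that $\zeta=\tau(1,0,i)$. The symbol of $L$ is
$$
P(k)=|k|^2+2\zeta\cdot k=s^2+(k_3+i\tau)^2,\qquad\text{where } s=\big((k_1+\tau)^2+k_2^2\big)^{1/2}.
$$
With $z=s+ik_3$ we have $P=(z-\tau)(\bar z+\tau)$, so $|P|=|z^2-\tau^2|$. Cylindrical coordinates and scaling give
$$
\int_{\mathbb R^3}|P|^{-5/3}dk=2\pi\,\tau^{-1/3}\iint_{s>0}\frac{s\,ds\,dk_3}{|z^2-1|^{5/3}} .
$$
The last integral is finite, because its integrand is $O(|z-1|^{-5/3})$ near $z=1$ and $O(|z|^{-7/3})$ at infinity. Thus $\|1/P\|_{L^{5/3}}=C\tau^{-1/5}$.

Let $g$ be the inverse Fourier transform of $1/P$. It is a fundamental solution of $L$, and $\|g\|_{L^{5/2}}\le C\tau^{-1/5}$ by the Hausdorff–Young inequality. By Hölder's inequality, the operator $Km=g*(Vm)$ on $L^\infty(\mathbb R^3)$ satisfies
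$$
\|K\|\le\|g\|_{L^{5/2}}\|V\|_{L^{5/3}}\le C\tau^{-1/5}.
$$
Choose $\tau_0$ so that this is at most $1/2$, and put $m=\sum_{n\ge0}K^n1$. Then $m=1+g*(Vm)$, so $Lm=Vm$. Moreover $\|m-1\|_{L^\infty}\le2\|K\|$.

Finally, $|u|\le2e^{2R\tau}$ on $B_{2R}$ and $\Delta u=-Vu$. The interior estimate
$$
\|u\|_{H^1(B_R)}\le C\big(\|u\|_{L^2(B_{2R})}+\|\Delta u\|_{L^2(B_{2R})}\big)
$$
gives the second bound. ∎

Now let $\tau\ge\tau_0$ and let $\xi\in\mathbb R^3$ with $|\xi|\le\tau$. Choose orthonormal vectors $a,b$ orthogonal to $\xi$, and set
$$
\zeta_\pm=-\frac\xi2\pm\Big(\sqrt{\tau^2-|\xi|^2/4}\;a+i\tau b\Big).
$$
Let $u$ and $v$ be given by the Lemma for $(V,\zeta)=(\omega^2q,\zeta_+)$ and $(\omega^2p,\zeta_-)$, respectively. Since $\zeta_++\zeta_-=-\xi$,
$$
\|uv-e^{-i\xi\cdot x}\|_{L^\infty}\le C\tau^{-1/5}.
$$

Applying (1) to two solutions of the same equation shows that $\Lambda_p$ is symmetric. Subtracting (1) for $q$ from (1) for $p$ then gives Alessandrini's identity
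$$
\omega^2\int_\Omega fuv\,dx=\langle(\Lambda_p-\Lambda_q)u|_{\partial\Omega},v|_{\partial\Omega}\rangle .
$$
By the trace theorem and the Lemma, the right side has modulus at most $Ce^{4R\tau}\varepsilon$. Since $\omega\ge\omega_0$, it follows that
$$
|\hat f(\xi)|\le Ce^{4R\tau}\varepsilon+C\tau^{-1/5}\|f\|_{L^1}\qquad\text{for }|\xi|\le\tau .
$$

For $|\xi|>\tau$ we use $|\hat f(\xi)|\le\|f\|_{L^1}$. The weight $(1+|\xi|^2)^{-2}$ is integrable on $\mathbb R^3$, and its integral over $\{|\xi|>\tau\}$ is at most $4\pi/\tau$. The definition of $\delta$ therefore gives
$$
\delta\le Ce^{4R\tau}\varepsilon+C\big(\tau^{-1/5}+\tau^{-1/2}\big)\|f\|_{L^1}.
$$
Since $\tau\ge1$, this proves Proposition B and completes the proof of Theorem 1. ∎

## 5. A by-product: unknown values and higher frequencies

**Theorem 2.** *Replace the condition $q_T\in\mathcal Q$ by the conditions $|q_T|\le Q_0$ and $|q_T-q_U|\ge c_0$ whenever $T\ne U$ share a facet, and do the same for $p$. Replace the condition $\omega_1^2Q_0\le\lambda_1(B_R)/2$ by unique solvability of the Dirichlet problems for $q$ and $p$ at the frequency $\omega\in[\omega_0,\omega_1]$. Then*
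$$
\|q-p\|_{L^1}\le C\|\Lambda_q-\Lambda_p\|_\star .
$$
*If moreover $\|\Lambda_q-\Lambda_p\|_\star\le\varepsilon_0$, there is a bijection $T\mapsto T'$ from $\mathcal T$ to $\mathcal S$ with*
$$
|q_T-p_{T'}|+d_{\mathcal H}(T,T')\le C\|\Lambda_q-\Lambda_p\|_\star .
$$
*The constants $C,\varepsilon_0$ depend only on the data listed in Theorem 1.*

*Proof.* The proof of Proposition B is unchanged.

In Step 1, if $S$ and $T'$ share a facet and both meet $\operatorname{core}T$, then (4) and the choice of $\delta_0$ give $|p_S-p_{T'}|<c_0$. This is again a contradiction. So for $\delta\le\delta_0$ we obtain the bijection and the inclusion in (5), now with $|q_T-p_{T'}|\le C\delta$.

Put $\tilde p=\sum_Tq_T\chi_{T'}$. Then $\|p-\tilde p\|_{L^\infty}\le C\delta$, and hence $\|q-\tilde p\|_{H^{-2}}\le C\delta$. Steps 2 and 3 apply with $\tilde p$ in place of $p$. They give $d_{\mathcal H}(T,T')\le C\delta$ and $\|q-\tilde p\|_{L^1}\le C\delta$.

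Thus $\|q-p\|_{L^1}\le C\delta$, and for $\delta>\delta_0$ this bound is trivial as before. Estimate (2) follows as in Section 2, and it gives both assertions. ∎
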